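\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Frac}{Frac}

\title{A Kunz-type theorem for a single alteration}
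\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D05, 13D09, 13B22, 13H05, 14B05}
\keywords{regular rings, alterations, absolute integral closure, generators}

\begin{document}

\begin{abstract}
We prove that every Noetherian local domain $R$ has a finite extension $S$ such that any one alteration $\pi : X \to \Spec R$ factoring through $\Spec S$ detects regularity: $R$ is regular if and only if $\bR\pi_*\cO_X$ has finite projective dimension. If $R$ is quasi-excellent, this complex generates the bounded derived category. Modules over $S$ detect regularity as well, which answers a question of Bhatt, Iyengar and Ma about $R^+$ in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Kunz showed that a Noetherian ring of characteristic $p>0$ is regular exactly when its Frobenius map is flat \cite{Kun}, and Rodicio weakened flatness to finite flat dimension \cite{Rod}. Over a local ring one may even replace the target of Frobenius by any nonzero finitely generated module over it \cite{AHIY}. For $F$-finite rings there is a structural refinement: $F^e_*R$ generates the bounded derived category for $e \gg 0$ \cite{BILMP}.

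Ma and Schwede found a substitute for Frobenius that also makes sense in characteristic zero. They proved that a local domain essentially of finite type over a field is regular if and only if $\bR\pi_*\cO_X$ has finite projective dimension for all regular alterations $\pi : X \to \Spec R$ \cite{MS}. Bhatt answered their question about mixed characteristic by showing that a Noetherian domain is regular once this finiteness holds along a cofinal system of alterations \cite[Theorem 8.5.1]{Bha} (we follow the account in \cite[\S 1]{Lan}). Lank showed that one can test on blowups instead, and for local domains of depth at least two he constructed a particular blowup with $\bR\pi_*\cO_X \cong R \oplus k[-1]$ \cite{Lan}. In this paper we show that in every characteristic there is one finite cover that plays the role of Frobenius.

\begin{mainthm}
Suppose $(R,\m,k)$ is a Noetherian local domain. There is a module-finite extension domain $R \subseteq S$ with the following property. Let $X \to \Spec S$ be any proper surjective morphism, let $\pi : X \to \Spec R$ be the composite, and let $M$ be any $S$-module with $\m M \neq M$. Then the following are equivalent.
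\begin{itemize}
\item[(a)] $R$ is regular.
\item[(b)] $\pd_R \bR\pi_*\cO_X < \infty$.
\item[(c)] $\Tor^R_i(k,M) = 0$ for some $i \geq 1$.
\item[(d)] $\Ext^i_R(k,M) = 0$ for some $i \geq \dim R$.
\end{itemize}
Moreover, whether or not $R$ is regular:
\begin{itemize}
\item[(1)] There is a sequence $y$ of at most $\dim R$ elements of $S$, independent of $X$, such that $k$ is a direct summand of the Koszul complex $K(y;\bR\pi_*\cO_X)$ in $D(R)$.
\item[(2)] If $R$ is quasi-excellent, then $\bR\pi_*\cO_X$ generates $D^b(R)$.
\end{itemize}
\end{mainthm}

Thus a cofinal system of alterations can be replaced by a single one, and every sufficiently large alteration will do. We may take $X$ regular whenever $S$ admits a regular alteration, for instance if $R$ is essentially of finite type over a field or over $\mathbb{Z}$ \cite{dJ}, or is a quasi-excellent $\mathbb{Q}$-algebra \cite{Tem}. Statement (2) also holds for non-local rings, see Theorem \ref{thm.Generation}. For $F$-finite rings of characteristic $p$ much of the theorem follows from \cite{AHIY,BILMP} with $S = R^{1/p^e}$, so its interest lies mainly in equal characteristic zero and mixed characteristic.

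Taking for $M$ the absolute integral closure $R^+$ gives the following.

\begin{corollary}\label{cor.Plus}
A Noetherian local domain $(R,\m,k)$ is regular if $\Tor_i^R(k,R^+) = 0$ for some $i \geq 1$, or if $\Ext^i_R(k,R^+) = 0$ for some $i \geq \dim R$.
\end{corollary}

Bhatt, Iyengar and Ma proved the Tor statement for excellent domains of characteristic $p$ and in many cases of mixed characteristic, and asked whether it holds in equal characteristic zero \cite[\S 4]{BIM}. The Ext statement was asked in \cite{AM}. In equal characteristic zero these were known in special cases, among them graded rings of dimension two \cite{Pat}, quotient singularities \cite{AM} and toric rings \cite{AP}.

The proof uses neither resolution of singularities, nor vanishing theorems, nor perfectoid rings. It has two independent halves. In Section \ref{sec.Modules} we kill first Koszul homology by adjoining square roots, and then apply an argument going back to Gulliksen and Avramov. In Section \ref{sec.Alterations} we split off the residue field by adjoining roots of small valuation along a chain of primes. The halves do not quite meet, and we leave the following open.

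\begin{question}\label{quest}
Can $S$ be chosen so that $k$ lies in the thick subcategory of $D^b(R)$ generated by $M$, for every nonzero finitely generated $S$-module $M$?
\end{question}

We prove this for faithful $M$; see Remark \ref{rmk.Final}.

\section{Preliminaries}

For a domain $R$ we fix an algebraic closure $\overline{K}$ of $\Frac R$ and let $R^+$ be the integral closure of $R$ in $\overline{K}$. A \emph{finite extension} of $R$ is a module-finite $R$-subalgebra of $R^+$. Any finitely many finite extensions lie in a common one. If $Q \subseteq R^+$ is a prime over $\p$, then $R^+/Q$ is an absolute integral closure of $R/\p$. We write $S_\p = S \otimes_R R_\p$.

For $R$ Noetherian, $D^b(R) \subseteq D(R)$ consists of the complexes with finitely generated total homology, and $H_i = H^{-i}$. We write $\thick_R(C)$ for the smallest triangulated subcategory of $D(R)$ that contains $C$ and is closed under direct summands. We say $C$ \emph{generates} $D^b(R)$ if $\thick_R(C) = D^b(R)$.

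Suppose $S$ is an $R$-algebra, $y = y_1,\dots,y_r \in S$, and $C$ is a complex of $S$-modules. The Koszul complex $K(y;C) = K(y;S) \otimes_S C$ is an iterated cone of $R$-linear maps. Hence $K(y;C) \in \thick_R(C)$, and
\begin{equation}\label{eq.Koszul}
H_i(C) = 0 \text{ for } j-r \leq i \leq j \quad \Longrightarrow \quad H_j(K(y;C)) = 0.
\end{equation}
If $(R,\m,k)$ is local, $E$ is the injective hull of $k$ and $(-)^\vee = \Hom_R(-,E)$. For a complex $M$ with bounded homology,
\begin{equation}\label{eq.Matlis}
\Ext^i_R(k,M^\vee) \cong \Tor_i^R(k,M)^\vee \quad\text{and}\quad \Tor_i^R(k,M^\vee) \cong \Ext^i_R(k,M)^\vee .
\end{equation}

The next result is the part we need of the theorem of Gulliksen and Schoeller that Tate's resolution of the residue field is minimal.

\begin{theorem}[{\cite[Construction 6.3.1 and Theorem 6.3.5]{Avr}}]\label{thm.Tate}
Suppose $(R,\m,k)$ is Noetherian local, $x$ is a minimal generating sequence for $\m$, and $z \in K_1(x;R)$ is a cycle that is not a boundary. Then the minimal free resolution $F$ of $k$ is a graded-commutative dg algebra containing $K(x;R)$ and elements $U^{(n)} \in F_{2n}$, with $U^{(0)} = 1$ and $\partial U^{(n)} = zU^{(n-1)}$ for $n \geq 1$. The products of the $U^{(n)}$ with the exterior monomials of $K(x;R)$ are part of an $R$-basis of $F$.
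\end{theorem}

Such a cycle $z$ exists precisely when $x$ is not a regular sequence, that is, when $R$ is not regular.

\subsection{Integral closure of ideals}

An element $a$ is integral over an ideal $J$ if and only if $a^n \in J(J+(a))^{n-1}$ for some $n \geq 1$. This persists under ring maps, and it forces $v(a) \geq v(J)$ for every valuation $v$ that is nonnegative on the ring. We recall the converse, where we allow the trivial valuation in order to cover $J = 0$.

\begin{theorem}[{\cite[\S 6.8]{HS}}]\label{thm.Valuative}
Suppose $B$ is a Noetherian domain and $a \in B$ is not integral over the ideal $J$. Then there is a valuation $v : \Frac B \to \mathbb{Z} \cup \{\infty\}$, nonnegative on $B$, with $v(a) < v(J)$.
\end{theorem}

The following lemma is a generic form of Teissier's principle of specialization of integral dependence. It is used only for statement (2).

\begin{lemma}\label{lem.Specialize}
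Suppose $S$ is a finite extension of a Noetherian domain $R$, $\p \in \Spec R$, and $J \supseteq \p S$ is an ideal. Suppose $a \in S$ is not integral over $JS_\p$. Then there is $c \in R \setminus \p$ such that $a$ is not integral over $(J + \q S)S_\q$ for any prime $\q \supseteq \p$ with $c \notin \q$ and $(R/\p)_\q$ regular.
\end{lemma}

\begin{proof}
Set $I = J + aS$. The ring $\bigoplus_j I^j/I^{j+1}$ is a finitely generated $R/\p$-algebra, so by generic freeness it becomes a free module after inverting some $c \notin \p$. Let $\q$ be as in the statement, localize at $\q$, and let $t \subseteq \q$ lift a regular system of parameters of $R/\p$. Each $I^j/I^{j+1}$ is now free over $R/\p$, so $H_1(t;S/I^n) = 0$ for all $n$. Hence $I^n/(t)I^n \to S/(t)S$ is injective, that is, $(t)S \cap I^n = (t)I^n$.

Suppose $a$ is integral over $J + \q S = J + (t)S$. Then $a^n \in JI^{n-1} + (t)S$ for some $n$, and so $a^n \in JI^{n-1} + (t)I^n$. Since $I^n = JI^{n-1} + a^nS$, Nakayama's lemma gives $I^n = JI^{n-1}$. Thus $a$ is integral over $JS_\q$ and hence over $JS_\p$, a contradiction.
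\end{proof}

\section{The main result for modules}\label{sec.Modules}

In this section $(R,\m,k)$ is a Noetherian local domain and $x$ is a minimal generating sequence for $\m$.

\subsection{An aside on square roots}

\begin{lemma}\label{lem.Squares}
Suppose $A$ is a domain and $I$ is an ideal in which every element is the square of an element of $I$. Then the multiplication map $I \otimes_A I \to I$ is injective.
\end{lemma}

\begin{proof}
Define $s : I \to I \otimes_A I$ by $s(u^2) = u \otimes u$ for $u \in I$. This is well defined since $u^2$ determines $u$ up to sign. For $u,v \in I$ we have
\[
u^2 \otimes v^2 = u \otimes uv^2 = uv \otimes uv = s(u^2v^2).
\]
Thus $a \otimes b = s(ab) = b \otimes a$ for all $a,b \in I$. It follows that
\[
s(u^2 - v^2) = (u-v) \otimes (u+v) = u \otimes u - v \otimes v = s(u^2) - s(v^2),
\]
so $s$ is additive. Therefore $\sum a_i \otimes b_i = s(\sum a_ib_i)$, and $s$ is a left inverse of multiplication.
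\end{proof}

\begin{proposition}\label{prop.KillCycle}
For every cycle $z \in K_1(x;R)$ there are a finite extension $S$ and a finite sequence $w$ in $\sqrt{\m S}$ such that $z$ is a boundary in $K(x,w;S)$.
\end{proposition}

\begin{proof}
Set $A = R^+$ and $I = \sqrt{\m A}$; these satisfy the hypothesis of Lemma \ref{lem.Squares}. Write $z = \sum b_ie_i$, where $\partial e_i = x_i$. Then $\sum b_ix_i = 0$, and $b_i \in \m$ because $x$ is minimal. Hence $\sum b_i \otimes x_i = 0$ in $I \otimes_A I$. This relation already holds in $I \otimes_A L$ for some finitely generated ideal $L = (x,w') \subseteq I$.

Let $Z$ be the module of $1$-cycles of $K(x,w';A)$. The exact sequence
\[
I \otimes_A Z \to I \otimes_A K_1(x,w';A) \to I \otimes_A L \to 0
\]
shows that $\sum b_i \otimes e_i$ comes from $I \otimes_A Z$. So $z = \sum c_jz_j$ with $c_j \in I$ and $z_j \in Z$. Let $w$ consist of $w'$ and the $c_j$, and let $e'_j$ be the Koszul generator with $\partial e'_j = c_j$. Then $z = \partial(\sum e'_jz_j)$. Take for $S$ the $R$-algebra generated by $w$ and the coefficients of the $z_j$. By lying over, $I \cap S = \sqrt{\m S}$.
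\end{proof}

\subsection{Nonvanishing of Tor and Ext}

For the rest of the section we assume that $R$ is not regular. We fix a cycle $z \in K_1(x;R)$ that is not a boundary, and take $S$ and $w$ from Proposition \ref{prop.KillCycle}.

The next proof is the argument of Gulliksen and Avramov, as presented in \cite{ABM}, with coefficients in a complex. Majadas used their result to descend regularity along local maps that vanish on second Andr\'e--Quillen homology \cite[Proposition 2]{Maj}. Proposition \ref{prop.KillCycle} is what makes this method available for finite extensions in every characteristic.

\begin{proposition}\label{prop.Infinite}
Suppose $M$ is a complex of $S$-modules with $H_i(M) = 0$ for $i<0$ and $H_0(M) \neq \m H_0(M)$. Then $\Tor_i^R(k,M) \neq 0$ for arbitrarily large $i$.
\end{proposition}

\begin{proof}
We may assume $M_i = 0$ for $i < 0$. Let $F$ be as in Theorem \ref{thm.Tate} and set $Y = F \otimes_R K(w;S)$. This dg algebra is free over $S$, contains $K(x,w;S)$, and satisfies $\partial Y \subseteq LY$ for $L = (x,w)S$.

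Choose $\beta \in K_2(x,w;S)$ with $\partial\beta = z$, and write $\beta = \sum \beta_l$, where each $\beta_l$ is a multiple of an exterior monomial. Let $\beta^{(j)}$ be the $j$-th elementary symmetric function of the $\beta_l$. Since $\beta_l\,\partial\beta_l = 0$, we have $\partial\beta^{(j)} = z\beta^{(j-1)}$. Hence
\[
\theta_n = \sum_{j=0}^n (-1)^j \beta^{(j)}U^{(n-j)} \in Y_{2n}
\]
is a cycle, in which the basis element $U^{(n)}$ has coefficient $1$.

A power of $L$ lies in $\m S$, so $N = H_0(M)/LH_0(M)$ is nonzero. Pick $u \in M_0$ with nonzero image in $N$. The cycle $\theta_n \otimes u \in Y \otimes_S M$ has nonzero image in $Y \otimes_S N$, a complex with zero differential, so it is not a boundary. As $Y \otimes_S M = K(w;F \otimes_R M)$, we get $H_{2n}(K(w;F \otimes_R M)) \neq 0$ for every $n \geq 0$. Now apply \eqref{eq.Koszul}.
\end{proof}

We pass from this to nonvanishing in each degree by truncating local cohomology, in the spirit of the rigidity results of \cite{CIM}.

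\begin{theorem}\label{thm.NoGaps}
Suppose $M$ is a complex of $S$-modules with bounded homology and $i \in \mathbb{Z}$. If $\Ext^i_R(k,M) \neq 0$ then $\Ext^{i+1}_R(k,M) \neq 0$. If $\Tor_i^R(k,M) \neq 0$ then $\Tor_{i+1}^R(k,M) \neq 0$.
\end{theorem}

\begin{proof}
By \eqref{eq.Matlis}, the second assertion is the first one for $M^\vee$. So suppose that $\Ext^i_R(k,M) \neq 0 = \Ext_R^{i+1}(k,M)$. Let $I$ be a minimal injective resolution of $M$ over $R$, and put $I' = \Gamma_\m I$. Then $\Hom_R(k,I')$ has zero differential and its terms are the $\Ext^j_R(k,M)$. In particular $I'^{\,i+1} = 0$.

Let $\check{C}$ be the extended \v{C}ech complex on $x$, so that $\check{C} \otimes_R M \cong I'$ in $D(R)$, and set $G = \tau^{\leq i}(\check{C} \otimes_R M)$. This is a complex of $S$-modules. In $D(R)$ it is isomorphic to the bounded complex of injectives $\cdots \to I'^{\,i-1} \to I'^{\,i} \to 0$. Hence $\Ext^i_R(k,G) \neq 0$ and $\Ext^j_R(k,G) = 0$ for $j > i$. By \eqref{eq.Matlis}, $\Tor_j^R(k,G^\vee) = 0$ for $j > i$.

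Let $l$ be least with $H^l(G) \neq 0$. This module is $\m$-power torsion and so has a nonzero socle. Therefore $H_j(G^\vee) = 0$ for $j<l$, while
\[
k \otimes_R H_l(G^\vee) \cong \Hom_R(k,H^l(G))^\vee \neq 0.
\]
A shift of $G^\vee$ now contradicts Proposition \ref{prop.Infinite}.
\end{proof}

\section{The main result for alterations}\label{sec.Alterations}

For Frobenius and for perfectoid rings, one splits the residue field off a Koszul complex by mapping it in so that $1$ goes to $1$; compare \cite{AHIY,BILMP,BIM}. We settle for sending $1$ to an element of small valuation. Such elements of $R^+$ have been used before, for example in \cite{HH} and, for the question of Bhatt, Iyengar and Ma, in \cite{Pat}.

\begin{proposition}\label{prop.Key}
Suppose $R$ is a Noetherian domain and $\p$ is a prime of height $h$. Then there are a finite extension $S$, a sequence $y$ of at most $h$ elements of $S$, an element $a \in S$, and a morphism
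\[
\alpha : R/\p \to K(y;S)
\]
in $D(R)$, such that $H_0(\alpha)$ sends $1$ to the class of $a$, and $a$ is not integral over $JS_\p$, where $J = (y)S + \p S$.
\end{proposition}

\begin{proof}
We induct on $h$. If $h = 0$, take $S = R$, $y$ empty, $a = 1$ and $\alpha$ the identity. If $h>0$, choose a height one prime $\p_1 \subseteq \p$ and a prime $Q \subseteq R^+$ over $\p_1$. We denote images in $R^+/Q$ by a bar.

Apply the inductive hypothesis to $\p/\p_1 \subseteq R/\p_1$. It gives a finite extension $S_1 \subseteq R^+/Q$ of $R/\p_1$, together with $y_1$, $a_1$, $J_1$ and $\alpha_1 : R/\p \to K(y_1;S_1)$, where $y_1$ is a sequence of length at most $h-1$. By Theorem \ref{thm.Valuative} there is a valuation $v$ on $\Frac S_1$ with values in $\mathbb{Z} \cup \{\infty\}$, nonnegative on $(S_1)_\p$, such that $v(a_1) + 1 \leq v(J_1)$ and $v(a_1)$ is finite. Lifting algebra generators of $S_1$ to $R^+$, we find a finite extension $T$ of $R$ with $T/P = S_1$, where $P = Q \cap T$. Lift $y_1$ and $a_1$ to $y'$ and $a'$ in $T$.

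The prime $P$ is nonzero and lies over $\p_1$, so it has height one by incomparability. Pick $0 \neq f \in P$. As $T_P$ has dimension one, there are $N \geq 1$ and $g \in T \setminus P$ with $gP^N \subseteq fT$. Since $\bar{g} \neq 0$, we can fix an integer $n \geq N$ with $n > v(\bar{g})$. Choose $n$-th roots $f^{1/n}, g^{1/n} \in R^+$. For $b \in P$ we have
\[
\big(g^{1/n}b/f^{1/n}\big)^n = gb^n/f \in T,
\]
and so $g^{1/n}b/f^{1/n} \in R^+$. Let $S$ be generated over $T$ by $f^{1/n}$, $g^{1/n}$ and these elements, for $b$ in a finite generating set of $P$. Then $g^{1/n}P \subseteq f^{1/n}S$, so multiplication by $g^{1/n}$ is a $T$-linear map $T/P \to S/f^{1/n}S$.

Set $y = (y',f^{1/n})$ and $a = a'g^{1/n}$, and let $\alpha$ be the composite
\[
R/\p \xrightarrow{\ \alpha_1\ } K(y';T/P) \xrightarrow{\ g^{1/n}\ } K(y';S/f^{1/n}S) \cong K(y;S).
\]
The isomorphism holds because $f^{1/n}$ is a nonzerodivisor on $S$. By construction $H_0(\alpha)$ sends $1$ to the class of $a$.

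Finally, extend $v$ to $\Frac(R^+/Q)$. It is nonnegative on the image of $S_\p$, which is integral over $(S_1)_\p$. Since $f^{1/n} \in Q$, the image of $J$ is generated by $J_1$, and
\[
v(\bar{a}) = v(a_1) + v(\bar{g})/n < v(a_1) + 1 \leq v(J_1).
\]
Hence $a$ is not integral over $JS_\p$.
\end{proof}

We now isolate the property of $\bR\pi_*\cO_X$ that lets us retract $\alpha$. Note that a valuation ring of $\overline{K}$ containing $R$ also contains $R^+$.

\begin{definition}
Suppose $S$ is a finite extension of a Noetherian domain $R$. A complex $C$ of $S$-modules is \emph{valuative} if, for every valuation ring $V$ of $\overline{K}$ containing $R$, there is a morphism $C \to V$ in $D(S)$ such that $1$ lies in the image of $H_0(C) \to V$.
\end{definition}

This property is preserved by restricting to a smaller finite extension, and by localizing at a prime of $R$.

\begin{lemma}\label{lem.Examples}
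The following are valuative: $\bR\Gamma(X,\cO_X)$ for every proper surjective $X \to \Spec S$, the ring $R^+$, and every faithful finitely generated $S$-module.
\end{lemma}

\begin{proof}
The generic fiber of $X$ is nonempty, so $X$ has a $\overline{K}$-point over $S$. By properness this extends to an $S$-morphism $\Spec V \to X$, and pulling back functions gives the required map. For $R^+$ use the inclusion into $V$. If $M$ is faithful and finitely generated, then $M \otimes_S V$ modulo torsion is $V$-free of positive rank. So there is an $S$-linear map $M \to V$ whose image generates $V$. The image contains a unit, and we rescale.
\end{proof}

\begin{lemma}\label{lem.Split}
Suppose $(R,\m,k)$ is a Noetherian local domain, $S$ is a finite extension, and $y$ is a sequence in $S$. Suppose $\alpha : k \to K(y;S)$ in $D(R)$ sends $1$ to the class of an element $a$ that is not integral over $J = (y)S + \m S$. Then $k$ is a direct summand of $K(y;C)$ in $D(R)$ for every valuative complex $C$.
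\end{lemma}

\begin{proof}
Extending the valuation of Theorem \ref{thm.Valuative} to $\overline{K}$, we get a valuation ring $V \supseteq S$ with $a \notin JV$. Since $C$ is valuative, the inclusion factors as $S \to C \to V$ in $D(S)$. The composite
\[
k \xrightarrow{\ \alpha\ } K(y;S) \to K(y;C) \to K(y;V) \to V/JV
\]
is the $R$-linear map sending $1$ to the nonzero class of $a$. As $V/JV$ is a $k$-vector space, this map has a left inverse.
\end{proof}

Combining Proposition \ref{prop.Key} for $\p = \m$ with Lemma \ref{lem.Split} proves the following.

\begin{theorem}\label{thm.Summand}
Suppose $(R,\m,k)$ is a Noetherian local domain of dimension $d$. There are a finite extension $S$ and a sequence $y$ of at most $d$ elements of $S$ such that $k$ is a direct summand of $K(y;C)$ in $D(R)$ for every valuative complex $C$ of $S$-modules. In particular, $k \in \thick_R(C)$. \qed
\end{theorem}

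Thus these complexes test more than regularity. For $C = R^+$, part (i) below extends \cite[Theorem 4.1]{BIM} to equal characteristic zero. Part (ii) shows that $R$ is Gorenstein if $R^+$ has finite Gorenstein projective or Gorenstein injective dimension, which answers questions in \cite[\S 3.1]{AP}.

\begin{corollary}
Let $C$ be as in Theorem \ref{thm.Summand}.
\begin{itemize}
\item[(i)] If $N$ is an $R$-module and $\Tor_i^R(N,C) = 0$ for $s \leq i \leq s+d$, where $s \geq 0$, then $\Tor^R_{s+d}(N,k) = 0$. If $N$ is also finitely generated, then $\pd_R N < s+d$.
\item[(ii)] If $\Ext^i_R(C,R) = 0$ for $i \gg 0$, or $\Ext^i_R(E,C) = 0$ for $i \gg 0$, then $R$ is Gorenstein.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), the complex $N \otimes^{\mathbf L}_R k$ is a direct summand of $K(y;N \otimes^{\mathbf L}_R C)$, and \eqref{eq.Koszul} applies. In (ii), either hypothesis passes from $C$ to $k \in \thick_R(C)$. Since $\Ext^i_R(E,k) \cong \Ext^i_R(k,R)^{\vee\vee}$ by \eqref{eq.Matlis}, in both cases $\Ext^i_R(k,R) = 0$ for $i \gg 0$.
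\end{proof}

We next prove generation. Here $R$ need not be local, and the hypothesis holds for every quasi-excellent domain. The last paragraph of the proof is a standard local-to-global argument, compare \cite{BILMP}.

\begin{theorem}\label{thm.Generation}
Suppose $R$ is a Noetherian domain such that, for every prime $\p$, the regular locus of $R/\p$ contains a nonempty open set. Then there is a finite extension $S$ such that every valuative $C \in D^b(S)$ generates $D^b(R)$.
\end{theorem}

\begin{proof}
For each prime $\p$, choose a finite extension $S(\p)$ and $y$, $a$, $J$, $\alpha$ as in Proposition \ref{prop.Key}. By Lemma \ref{lem.Specialize} and the hypothesis, there is a nonempty open subset $U_\p$ of $V(\p)$ such that, for $\q \in U_\p$, the ring $(R/\p)_\q$ is regular and $a$ is not integral over $(J+\q S(\p))S(\p)_\q$. By Noetherian induction, finitely many $U_\p$ cover $\Spec R$. Let $S$ be a finite extension containing the corresponding $S(\p)$. Let $C \in D^b(S)$ be valuative and put $\mathcal{T} = \thick_R(C) \subseteq D^b(R)$.

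Fix a prime $\q$, lying in one of the chosen $U_\p$. Let $t \subseteq \q$ lift a regular system of parameters of $(R/\p)_\q$. Applying $K(t;-)$ to $\alpha$ and localizing gives a morphism
\[
\kappa(\q) \cong K(t;(R/\p)_\q) \to K(t,y;S(\p)_\q)
\]
that sends $1$ to the class of $a$. By Lemma \ref{lem.Split} over $R_\q$, the residue field $\kappa(\q)$ is a direct summand of $G_\q$, where $G = K(t,y;C) \in \mathcal{T}$. Morphisms in $D^b(R)$ commute with localization. So there are morphisms $R/\q \to G \to R/\q$ whose composite is multiplication by some $s \in R \setminus \q$.

It suffices to show that $R/\q \in \mathcal{T}$ for all $\q$. If not, take $\q$ maximal with $R/\q \notin \mathcal{T}$, and $s$ as above. A prime filtration shows that $R/(\q,s) \in \mathcal{T}$. Hence $s : R/\q \to R/\q$ is an isomorphism in the Verdier quotient $D^b(R)/\mathcal{T}$. It is also zero there, because it factors through $G$. So $R/\q \in \mathcal{T}$, a contradiction.
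\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}
Let $S$ be a finite extension containing the one from Theorem \ref{thm.Summand}, the one from Theorem \ref{thm.NoGaps} if $R$ is not regular, and the one from Theorem \ref{thm.Generation} if $R$ is quasi-excellent. The complex $\bR\pi_*\cO_X = \bR\Gamma(X,\cO_X)$ lies in $D^b(S)$ and is valuative by Lemma \ref{lem.Examples}. This gives (1) and (2).

If $R$ is regular, it has global dimension $\dim R$, so (b), (c) and (d) hold. If (b) holds, then $k$ has finite projective dimension by (1), and $R$ is regular.

It remains to show that (c) and (d) fail when $R$ is not regular. Since $\Tor_0^R(k,M) \neq 0$, Theorem \ref{thm.NoGaps} gives $\Tor_i^R(k,M) \neq 0$ for all $i \geq 0$. Also $K(x;\bR\Gamma_\m M) \cong K(x;M)$ has nonzero homology, where $x$ generates $\m$, so some $H^j_\m(M)$ is nonzero. For the least such $j$ we have $j \leq \dim R$ and
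\[
\Ext^j_R(k,M) \cong \Hom_R(k,H^j_\m(M)) \neq 0.
\]
By Theorem \ref{thm.NoGaps}, $\Ext^i_R(k,M) \neq 0$ for all $i \geq j$.
\end{proof}

Corollary \ref{cor.Plus} follows, since $\m R^+ \neq R^+$ by lying over.

\begin{remark}\label{rmk.Final}
Passing to $S$ is necessary: a resolution of a rational singularity in characteristic zero has $\bR\pi_*\cO_X \cong R$. Some hypothesis is also needed in (2). If $C$ generates $D^b(R)$, then the singular locus of $R$ is the locus where $C$ has infinite projective dimension, and so it is closed.

As for Question \ref{quest}, Lemma \ref{lem.Examples} and Theorem \ref{thm.Summand} give a positive answer for faithful modules. For a torsion module $M$ the element $a$ may annihilate $M/JM$, and the proof of Lemma \ref{lem.Split} breaks down. In that case we know only the conclusion of Theorem \ref{thm.NoGaps}.
\end{remark}

\end{document}
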